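# How many vertices does a Gelfand–Tsetlin polytope have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the vertices of the Gelfand–Tsetlin polytope of a weakly decreasing vector $\lambda\in\mathbb R^n$. If the coordinates of $\lambda$ are distinct, there are $\exp\{sn^2/2+O(n)\}$ vertices, where $s=0.32306\ldots$ is the Mahler measure of $1+z+w$. A uniformly random vertex is then close, with high probability, to an explicit "typical pattern". For arbitrary multiplicities, the growth rate is the common value of two dual convex problems. It equals $s/2$ if and only if the strict inequalities $\lambda_g>\lambda_{g+1}$ have density at least $2/3$ almost everywhere.

## 1. Introduction and main results

**(1.1) Gelfand–Tsetlin polytopes.** Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be a real vector. The polytope $GT(\lambda)$ consists of the triangular arrays $x=(x_{k,i})$, $1\le i\le k\le n$, such that
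$$x_{n,i}=\lambda_i\qquad\text{and}\qquad x_{k,i}\ \ge\ x_{k-1,i}\ \ge\ x_{k,i+1}.$$
For integer $\lambda$, its integer points index a basis of the irreducible representation of $GL_n$ with highest weight $\lambda$. The number of vertices depends only on $n$ and the set
$$S=\{g:\ \lambda_g>\lambda_{g+1}\}\subset\{1,\dots,n-1\}.$$
We denote this number by $V_n(S)$, and by $V_n$ when the coordinates of $\lambda$ are distinct. The first values of $V_n$ are $1,2,7,40,358$.

The problem of counting these vertices was studied by Gusev, Kiritchenko and Timorin [G+13]. They found a recursion, a differential equation for the generating function, and explicit formulas when $\lambda$ has at most three distinct coordinates. An, Cho and Kim [A+18] extended the differential equation to faces of all dimensions. The recursion gives $V_n\le 2^{n(n-1)/2}$. To our knowledge, the growth rate of $V_n$ has not been determined before. We determine it for all multiplicities and describe a random vertex in the generic case.

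**(1.2) The entropy function.** Let $\Pi=\{(p,q):\ p,q\ge0,\ p+q\le1\}$. Let $L(\theta)=-\int_0^\theta\ln|2\sin y|\,dy$, and define
$$\sigma(p,q)=\frac{L(\pi p)+L(\pi q)+L(\pi(1-p-q))}{\pi},\qquad R(A,B)=\frac1{2\pi}\int_0^{2\pi}\ln^+\bigl|e^A+e^{B+\sqrt{-1}\,\theta}\bigr|\,d\theta,$$
where $\ln^+y=\max\{\ln y,0\}$.

The function $\sigma$ is the entropy of lozenge tilings. It is continuous, concave and non-negative on $\Pi$, and its unique maximum is at $(1/3,1/3)$. By Jensen's formula, $R$ is the Ronkin function of $1+z+w$. The two functions are Legendre dual [C+01], [K+06]:
$$R(A,B)=\max_{(p,q)\in\Pi}\bigl\{\sigma(p,q)+pA+qB\bigr\}.\tag{1.2.1}$$
We put
$$s=R(0,0)=\sigma\left(\tfrac13,\tfrac13\right)=\frac{3\sqrt3}{4\pi}\left(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\dots\right)=0.32306\ldots;$$
see [Wa50], [Sm81]. The Hessian of $\sigma$ at its maximum is negative definite. Hence (1.2.1) implies that, for an absolute constant $C$ and all $A,B$,
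$$R(A,B)\ \le\ s+\frac{A+B}{3}+C(A^2+B^2).\tag{1.2.2}$$

Our first result gives $V_n$ within a simply exponential factor.

**(1.3) Theorem.** *There is an absolute constant $\gamma$ such that for all $n$,*
$$\exp\left\{\frac s2n^2-\gamma n\right\}\ \le\ V_n\ \le\ \exp\left\{\frac s2n^2+\gamma n\right\}.$$

**(1.4) The typical pattern.** Suppose that the coordinates of $\lambda$ are distinct. Each entry of a vertex $x$ is one of these coordinates (Lemma 2.1), so we can write $x_{k,i}=\lambda_{j(k,i)}$. Draw the array with centered rows. The position directly above $(k,i)$ in the top row is $i+(n-k)/2$. We call
$$z_{k,i}=\lambda_{\lfloor i+(n-k)/2\rfloor}$$
the *typical pattern*. Away from the two slanted sides, a random vertex agrees with it up to a shift of the index by $O(n^{2/3})$.

**(1.5) Theorem.** *There are absolute constants $\gamma,c>0$ such that the following holds. Let $\lambda$ have distinct coordinates, let $m\ge4$ be an integer, and let $x$ be a uniformly random vertex of $GT(\lambda)$. With probability at least $1-\exp\{\gamma n-cm^3/n\}$,*
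$$\left|j(k,i)-i-\frac{n-k}2\right|<m\qquad\text{for all }k,i\text{ with }\ m\le i\le k+1-m.$$

**(1.6) Repeated coordinates.** We say that sets $S_n\subset\{1,\dots,n-1\}$ have *profile* $\rho:[0,1]\to[0,1]$ if
$$\frac1n\bigl|S_n\cap[0,un]\bigr|\longrightarrow\int_0^u\rho(y)\,dy\qquad\text{for all }u\in[0,1].$$
Every sequence of sets has a subsequence with a profile.

Let $\Delta=\{(t,u):\ t,u\ge0,\ t+u\le1\}$. The position $(k,i)$ corresponds to the point $\bigl((n-k)/n,\ i/n\bigr)$ of $\Delta$. Let $\mathcal U$ be the cone of smooth non-negative functions on $\Delta$ that vanish near the sides $u=0$ and $t+u=1$. A measurable map $(p,q):\Delta\to\Pi$ is *admissible* if
$$\int_0^1\rho(u)U(0,u)\,du+\iint_\Delta\bigl(pU_t+q(U_t-U_u)\bigr)\ \ge\ 0\qquad\text{for all }U\in\mathcal U.\tag{1.6.1}$$
Here subscripts denote partial derivatives. This condition describes a flow of particles with initial density $\rho$, in which particles may disappear but are never created.

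**(1.7) Theorem.** *If the sets $S_n$ have profile $\rho$, then*
$$\lim_{n\to\infty}\frac{\ln V_n(S_n)}{n^2}=\max_{(p,q)\text{ admissible}}\iint_\Delta\sigma(p,q)=\inf_{U\in\mathcal U}\left\{\int_0^1\rho(u)U(0,u)\,du+\iint_\Delta R(U_t,\,U_t-U_u)\right\}.$$
*The limit equals $s/2$ if $\rho\ge2/3$ almost everywhere, and it is strictly smaller otherwise.*

For example, the multiplicities $1,2,1,2,\dots$ give the same growth rate as distinct coordinates. The multiplicities $2,2,2,\dots$ give a smaller one.

**(1.8) Remarks and open questions.** Vertices correspond to systems of coalescing walks. Non-colliding walks are classically counted by exterior powers of a transfer matrix [Fi84], but coalescence falls outside that framework. Paying separately for the location of each coalescence loses a factor of $e^{O(n\ln n)}$. We avoid this loss with a potential that grow logarithmically with the distance from the bound of the triangle.

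To pass from counting to concentration, we combine an exponentially weighted upper bound with a nearly matching lower bound. This is the technique that Barvinok [Ba10] used for contingency tables. Theorem 1.7 also relies on the variational principle of Cohn, Kenyon and Propp [C+01].

We do not know whether $(\ln V_n-sn^2/2)/n$ converges, and we do not expect the exponent $2/3$ in Section 1.4 to be optimal.

The paper is organized as follows. In Section 2 we describe vertices as walks and prove the lower bound of Theorem 1.3. In Section 3 we prove a general weighted upper bound. In Section 4 we complete the proof of Theorem 1.3 and prove Theorem 1.5. In Section 5 we prove Theorem 1.7.

## 2. Preliminaries: vertices, walks and height functions

The following description of vertices is well known; see [DM04], [G+13].

**(2.1) Lemma.** *A point $x\in GT(\lambda)$ is a vertex if and only if each entry $x_{k,i}$ with $k<n$ equals $x_{k+1,i}$ or $x_{k+1,i+1}$.*

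*Proof.* Such equalities determine $x$, so they make it a vertex.

Conversely, suppose that $x_{k+1,i}>x_{k,i}>x_{k+1,i+1}$. Then the value $x_{k,i}$ does not occur in row $k+1$. We can therefore add a small number of either sign to all entries with this value in rows $1,\dots,k$ and stay in $GT(\lambda)$. Hence $x$ is not a vertex. ∎

**(2.2) Coalescing walks.** A *site* is a pair $(k,g)$ with $2\le k\le n$ and $1\le g\le k-1$. Given a vertex $x$, we place a walker at $(k,g)$ if $x_{k,g}>x_{k,g+1}$. This walker makes one of two *steps*:

- if $x_{k-1,g}=x_{k,g}$, it *stays*, that is, goes to $(k-1,g)$;
- if $x_{k-1,g}=x_{k,g+1}$, it *moves*, that is, goes to $(k-1,g-1)$.

A step is *inner* if it ends at a site. Otherwise the walker exits the triangle. We have
$$x_{k-1,g}-x_{k-1,g+1}=(x_{k-1,g}-x_{k,g+1})+(x_{k,g+1}-x_{k-1,g+1}).$$
Thus a site below the top row is occupied exactly when some step ends there. Two walkers that arrive at the same site merge.

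By Lemma 2.1, $V_n(S)$ is the number of evolutions of this system in which the walkers start at the sites $(n,g)$, $g\in S$.

**(2.3) Lemma.** *If $S'\subset S$, then $V_n(S')\le V_n(S)$.*

*Proof.* Extend each choice of first steps for $S'$ by letting the walkers of $S\setminus S'$ stay. This extension is injective, and it can only enlarge the occupied set in row $n-1$. The claim follows by induction on $n$. ∎

**(2.4) Height functions.** A *height function* on a set of positions $(k,i)$ is an integer function $H$ such that the differences
$$H_{k-1,i}-H_{k,i},\qquad H_{k,i+1}-H_{k-1,i},\qquad H_{k,i+1}-H_{k,i}$$
belong to $\{0,1\}$ whenever they are defined. These are the height functions of lozenge tilings.

Place a walker at $(k,g)$ when $H_{k,g+1}-H_{k,g}=1$. Let it move if $H_{k-1,g}-H_{k,g}=1$, and stay otherwise. This identifies height functions on consecutive rows of the triangle, up to an additive constant, with evolutions through those rows in which no walkers merge.

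**(2.5) Proposition.** *We have $\ln V_n\ge sn^2/2-O(n)$.*

*Proof.* Let $h_n$ be the number of height functions on the triangle $1\le i\le k\le n$, up to an additive constant. By Section 2.4 and Lemma 2.3,
$$h_n\ \le\ \sum_SV_n(S)\ \le\ 2^{n-1}V_n.$$

The square $1\le k,i\le n$ is the union of the triangles $i\le k$ and $i\ge k$, which share the diagonal. The map $(k,i)\mapsto(n+1-k,\,n+1-i)$, combined with $H\mapsto-H$, exchanges the height functions on these two triangles. Hence the square carries at most $h_n^2$ height functions, up to an additive constant.

We may assume that $n$ is large. Let $\ell=n-1$, and let $N$ be an odd integer nearest to $2\ell/3$. Consider $N$ walkers on the cycle $\mathbb Z/\ell\mathbb Z$. At each time every walker stays or moves one unit, and collisions are forbidden.

The transfer matrix is $\bigwedge^N(I+P)$, where $P$ is the cyclic shift. No negative signs occur, since a cyclic permutation of an odd number of objects is even. One eigenvalue of this matrix is
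$$\prod_{|j|\le(N-1)/2}\bigl(1+e^{2\pi\sqrt{-1}\,j/\ell}\bigr)=\prod_{|j|\le(N-1)/2}2\cos\frac{\pi j}{\ell}=e^{s\ell+O(1)}.$$
The sum of the entries of a non-negative matrix is at least its spectral radius. So there are at least $e^{s\ell^2-O(\ell)}$ evolutions of duration $\ell$.

Lifting these evolutions periodically to $\mathbb Z$, we obtain height functions on the square that are distinct up to additive constants. Therefore $h_n^2\ge e^{sn^2-O(n)}$, and the result follows. ∎

The next result is the lower bound in the variational principle of [C+01], in its form for lozenge tilings; see also [Go21]. It is needed only in Section 5.

**(2.6) Theorem.** *Let $D=\Delta\cap\{a\le t\le b\}$, and let $h$ be a Lipschitz function on $D$ with $(h_u-h_t,\,h_t)\in\Pi$ almost everywhere. Let $D_n$ be the set of positions that correspond to points of $D$. Let $H_n$ be height functions on $D_n$ such that $H_n/n-h\to0$ uniformly. Then the number of height functions on $D_n$ that agree with $H_n$ on the boundary of $D_n$ is at least*
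$$\exp\left\{n^2\iint_D\sigma(h_u-h_t,\,h_t)-o(n^2)\right\}.$$

## 3. A weighted upper bound

Fix a set $E$ of inner steps, and let $U$ be a real function on the sites. For a step $e$ from $v$ to $v'$, we write $\nabla_eU=U(v')-U(v)$.

Let $M_k(U)$ be the $(k-2)\times(k-1)$ matrix whose columns are the sites of row $k$ and whose rows are the sites of row $k-1$. Its entry is $e^{\nabla_eU}$ for a step $e\in E$, and $0$ elsewhere. This matrix is bidiagonal.

For a matrix $M$, we denote by $\bigwedge M$ the induced map of full exterior algebras. Its entries are the minors of $M$. Its operator norm is $\prod_j\max\{1,\varsigma_j\}$, where the $\varsigma_j$ are the singular values of $M$.

The minor of $M_k(U)$ with column set $X$ and row set $Y$ is the product of the weights of the steps that carry $X$ bijectively onto $Y$. It is zero if there are no such steps. In particular, all minors are non-negative, and $\|\bigwedge M_k(U)\|$ can only increase when the two diagonals are increased. We define
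$$F_E(U)=\sum_{k=2}^n\ln\Bigl\|\bigwedge M_k(U)\Bigr\|.$$
The function $F_E$ is convex. Indeed, the non-zero minors are exponentials of linear functions of $U$, and by Hölder's inequality the logarithm of the norm of a non-negative matrix is convex in the logarithms of its entries. Also, $F_E(U)$ increases with $E$.

**(3.1) Proposition.** *For every $U$, the number of evolutions that start from $S$ and have all their inner steps in $E$ is at most*
$$\exp\left\{\sum_{g\in S}U(n,g)+F_E(U)\right\}\prod_v\bigl(1+2e^{-U(v)}\bigr),$$
*where the product is over all sites.*

*Proof.* Call an occupied site *terminal* if its walker exits, or if it moves to a site where another walker also arrives. Erase the steps from terminal sites. What remains is a family of disjoint paths, each running from a starting site to a terminal site. A given family of paths arises from at most $2^{|S|}$ evolutions.

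The weights $e^{\nabla_eU}$ along a path from $v$ to $v'$ multiply to $e^{U(v')-U(v)}$. Give each terminal site $v'$ the additional weight $2e^{-U(v')}$. Every family then has weight $2^{|S|}\exp\{-\sum_{g\in S}U(n,g)\}$. So it suffices to bound the total weight of all families by $e^{F_E(U)}\prod_v(1+2e^{-U(v)})$.

Let $T_k$ be the operator on subsets of row $k$ that deletes an arbitrary set of walkers, with weight $2e^{-U(v)}$ for each deleted $v$. It is the tensor product of the matrices
$$\begin{pmatrix}1&2e^{-U(v)}\\0&1\end{pmatrix},$$
so its norm is at most the product of $1+2e^{-U(v)}$ over row $k$. The total weight of all families is the $(\emptyset,S)$ entry of
$$\Bigl(\bigwedge M_2\Bigr)T_2\ \cdots\ \Bigl(\bigwedge M_n\Bigr)T_n.$$
This entry is at most the product of the norms of the factors. ∎

**(3.2) Lemma.** *Suppose that row $k$ is divided into $N$ intervals. Suppose that on each interval $I$ the entries of $M_k(U)$ are at most $e^{A_I}$ for stays and at most $e^{B_I}$ for moves, where $|A_I|,|B_I|\le K$. Then*
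$$\ln\Bigl\|\bigwedge M_k(U)\Bigr\|\ \le\ \sum_I|I|\,R(A_I,B_I)+C_KN,$$
*where $C_K$ depends only on $K$.*

*Proof.* Add a row to make the matrix square, and raise the entries of its two diagonals to the given bounds. This does not decrease the norm.

The resulting matrix differs in at most $2N$ entries from the direct sum of the circulant matrices $e^{A_I}\mathrm{Id}+e^{B_I}P_I$, where $P_I$ is a cyclic shift of size $|I|$.

Adding $a$ to one entry of a matrix $M$ adds $a\,\varepsilon\circ\bigwedge M\circ\iota$ to $\bigwedge M$. Here $\varepsilon$ is exterior multiplication by a basis vector and $\iota$ is contraction with a basis vector. Both have norm one. Hence each change of an entry multiplies the norm by at most $1+e^K$.

The singular values of the circulant block are $|e^{A_I}+e^{B_I}\omega|$, where $\omega^{|I|}=1$. The integrand in the definition of $R$ has total variation bounded in terms of $K$. So the sum of $\ln^+$ of these singular values is within a constant, depending only on $K$, of $|I|R(A_I,B_I)$. ∎

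We call a function $W$ on the sites *regular* with respect to $E$ if two conditions hold.

- The increments $\nabla_eW$, $e\in E$, are bounded by an absolute constant.
- Each row splits into a bounded number of intervals. On each interval with more than one site, all steps belong to $E$, the stays have equal increments, and the moves have equal increments.

**(3.3) Corollary.** *If $W$ is regular with respect to $E$, then*
$$F_E(W)\ \le\ \frac s2n^2+\frac13\sum_{e\in E}\nabla_eW+C\sum_{e\in E}(\nabla_eW)^2+O(n).$$

*Proof.* Apply Lemma 3.2 to each row, taking the exponent $0$ for steps that are not in $E$. Then use (1.2.2) and the fact that there are $n(n-1)/2$ sites. ∎

## 4. Proofs of Theorems 1.3 and 1.5

Let $E_0$ be the set of all inner steps, and let
$$d(k,g)=\min\{n-k,\ g-1,\ k-1-g\}.$$
Each value of $d$ is taken at no more than $3n$ sites, and $d$ changes by at most $1$ along an inner step. Let $J=\lceil\log_2n\rceil$, and define
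$$U_j=\min\{2^{-j}d,\ 1\}\quad(0\le j\le J),\qquad U^*=2\sum_{j=0}^JU_j.$$

**(4.1) Lemma.** *The function $U^*$ vanishes on the top row, and*
$$\sum_ve^{-U^*(v)}=O(n),\qquad F_{E_0}(aU^*)\ \le\ \frac s2n^2+O(n)\quad\text{for }a=1,2.$$

*Proof.* The first claim is clear. At least $\log_2(d+1)$ indices $j$ satisfy $2^j\le d$. Hence $e^{-U^*}\le(d+1)^{-2}$, which gives the second claim.

For the last claim, choose $\theta_j$ proportional to $2^{-j/2}$ with $\sum_j\theta_j=1$. Then
$$aU^*=\sum_j\theta_jW_j,\qquad\text{where}\quad W_j=\frac{2aU_j}{\theta_j}.$$
By convexity, it suffices to prove the bound for each $W_j$, uniformly in $j$.

The increments of $W_j$ are $O(2^{-j/2})$. On each row, the integer function $\min\{d,2^j\}$ has at most three affine pieces. Its increments along stays, and along moves, are therefore piecewise affine in $g$ with a bounded number of pieces. They take values in $\{-1,0,1\}$, so a non-constant piece contains at most three sites. Thus $W_j$ is regular.

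Non-zero increments occur only on steps from the $O(2^jn)$ sites with $d\le2^j$. Hence $\sum_e(\nabla_eW_j)^2=O(n)$.

Finally, every site at which $W_j\ne0$ has two incoming and two outgoing steps in $E_0$. Hence $\sum_e\nabla_eW_j=0$, and Corollary 3.3 gives the bound. ∎

**(4.2) Proof of Theorem 1.3.** The lower bound is Proposition 2.5. For the upper bound, apply Proposition 3.1 with $E=E_0$ and $U=U^*$, and use Lemma 4.1. ∎

**(4.3) Proof of Theorem 1.5.** The reflection $x_{k,i}\mapsto-x_{k,k+1-i}$ changes the sign of $j(k,i)-i-(n-k)/2$. So it suffices to bound the number of vertices that have an entry $(k_0,i_0)$ with
$$i_0\ge m\qquad\text{and}\qquad j(k_0,i_0)\ \le\ i_0+\frac{n-k_0}2-m.\tag{4.3.1}$$

*The barrier.* By Lemma 2.1, this entry is joined to the top row by a path $\Gamma$ of equal entries $(k,i_k)$, $k_0\le k\le n$. Here $i_n=j(k_0,i_0)$, $i_{k_0}=i_0$, and $i_{k-1}\in\{i_k,\ i_k-1\}$.

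We say that $\Gamma$ *stays* at $k$ if $i_{k-1}=i_k$, and that it *moves* at $k$ otherwise. By (4.3.1), the number of stays exceeds the number of moves by at least $2m$. There are at most $n^22^n$ possible paths, and we fix one of them.

No walker crosses $\Gamma$. More precisely:

- if $\Gamma$ moves at $k$, a walker at $(k,i_k-1)$ cannot stay;
- if $\Gamma$ stays at $k$, a walker at $(k,i_k)$ cannot move.

Let $E$ be obtained from $E_0$ by removing these steps. Then no step of $E$ from a row $k>k_0$ joins the region $g<i_k$ to its complement.

*The potential.* Let $\mu=\lfloor m/4\rfloor$. Define
$$W(k,g)=\min\{n-k,\ k-k_0,\ g-1,\ \mu\}\qquad\text{for }k\ge k_0,\ g<i_k,$$
and $W=0$ at all other sites. The increments of $W$ along $E$ lie in $\{-1,0,1\}$. As in Lemma 4.1, $W$ is regular with respect to $E$.

Non-zero increments occur only on steps from sites where one of the non-negative numbers $n-k$, $k-k_0$, $g-1$ is at most $\mu$. Hence
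$$\sum_{e\in E}(\nabla_eW)^2\ \le\ 12n\mu.$$

Among the sites with $W\ne0$, the numbers of incoming and outgoing steps of $E$ can differ only next to $\Gamma$. Therefore
$$\sum_{e\in E}\nabla_eW=\sum_{\Gamma\text{ moves at }k}W(k,\,i_k-1)\ -\sum_{\Gamma\text{ stays at }k}W(k-1,\,i_k-1).$$
Since $i_k-2\ge m-2\ge\mu$, all but at most $2\mu$ of the values of $W$ on the right are equal to $\mu$. Consequently,
$$\sum_{e\in E}\nabla_eW\ \le\ -2m\mu+2\mu^2\ \le\ -m\mu.$$

By Corollary 3.3, for $0<\eta\le1$,
$$F_E(\eta W)\ \le\ \frac s2n^2-\frac{\eta m\mu}3+12C\eta^2n\mu+O(n).$$
Take $\eta$ to be a sufficiently small absolute constant times $m/n$. We obtain
$$F_E(\eta W)\ \le\ \frac s2n^2-\frac{2cm^3}n+O(n)$$
for an absolute constant $c>0$.

*The count.* Let $U=U^*+\eta W/2$. This function vanishes on the top row, and $U\ge U^*$. By convexity and Lemma 4.1,
$$F_E(U)\ \le\ \frac12F_{E_0}(2U^*)+\frac12F_E(\eta W)\ \le\ \frac s2n^2-\frac{cm^3}n+O(n).$$
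By Proposition 3.1, at most $\exp\{sn^2/2-cm^3/n+O(n)\}$ vertices are constant along $\Gamma$. We sum over $\Gamma$ and divide by the lower bound of Proposition 2.5. ∎

## 5. Proof of Theorem 1.7

We denote the maximum in Theorem 1.7 by $\mathcal M$ and the infimum by $\mathcal I$.

**(5.1) Duality.** Let $\mathcal L(p,q;U)$ be the sum of $\iint_\Delta\sigma(p,q)$ and the left side of (1.6.1).

The measurable maps $\Delta\to\Pi$ form a weakly compact convex subset of $L^2$. The function $\mathcal L$ is concave and weakly upper semicontinuous in $(p,q)$, and affine in $U$. Hence the minimax theorem [Si58] applies.

By (1.2.1), the supremum of $\mathcal L$ over $(p,q)$ is the functional that defines $\mathcal I$. The infimum of $\mathcal L$ over the cone $\mathcal U$ is $\iint_\Delta\sigma(p,q)$ if $(p,q)$ is admissible, and $-\infty$ otherwise. Thus the maximum is attained, and $\mathcal M=\mathcal I$.

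The area of $\Delta$ is $1/2$. So $\mathcal M\le s/2$, with equality if and only if the constant map $(1/3,1/3)$ is admissible. For this map, (1.6.1) becomes
$$\int_0^1\left(\rho(u)-\frac23\right)U(0,u)\,du\ \ge\ 0\qquad\text{for all }U\in\mathcal U.$$
This holds if and only if $\rho\ge2/3$ almost everywhere.

**(5.2) The upper bound.** Fix $U\in\mathcal U$, and apply Proposition 3.1 with $E=E_0$ to the potential
$$U_n(k,g)=n\,U\!\left(\frac{n-k}n,\ \frac gn\right)+2\ln n.$$
The product over the sites is at most $e$, and
$$\sum_{g\in S_n}U_n(n,g)=n^2\int_0^1\rho(u)U(0,u)\,du+o(n^2).$$

The increments of $U_n$ are $U_t+O(1/n)$ along stays and $U_t-U_u+O(1/n)$ along moves. The function $R$ is Lipschitz by (1.2.1). We apply Lemma 3.2 with intervals of length about $\sqrt n$ and get
$$F_{E_0}(U_n)\ \le\ n^2\iint_\Delta R(U_t,\,U_t-U_u)+O(n^{3/2}).$$
Hence $\limsup n^{-2}\ln V_n(S_n)\le\mathcal I$.

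**(5.3) Smoothing an admissible flow.** Let $(p,q)$ attain $\mathcal M$. Extend $p,q$ by zero to $t<0$, and $\rho$ by zero outside $[0,1]$. Condition (1.6.1) says that the distribution
$$\nu=\rho(u)\,\delta(t)-(p+q)_t+q_u$$
is non-negative on the open wedge $u>0$, $t+u<1$. So $\nu$ is a locally finite measure there. It records where particles disappear.

Fix a small $\epsilon>0$. For $0<w<\tau<\epsilon$, define a delayed flow on $\Delta$ by
$$(p,q)^{\tau,w}(t,u)=\begin{cases}\bigl(0,\ \rho(u+t)\bigr),&t<w,\\ \bigl(\rho(u+w),\ 0\bigr),&w\le t<\tau,\\ (p,q)(t-\tau,\ u+w),&t\ge\tau.\end{cases}$$
This flow has initial density $\rho$, and its measure of disappearance is a translate of $\nu$.

We average the delayed flows against a smooth probability density with compact support in $\{0<w<\tau<\epsilon\}$, and multiply the result by $1-\epsilon$. We obtain a map $(p',q')$ with $p',q'\ge0$ and $p'+q'\le1-\epsilon$. Its initial density is $(1-\epsilon)\rho$.

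The measure of disappearance of $(p',q')$ is a convolution of $\nu$ with a smooth kernel. On $\Delta$, this convolution involves only a compact subset of the wedge. So it is a bounded function $\nu'\ge0$.

Since $\sigma$ is concave, bounded and non-negative,
$$\iint_\Delta\sigma(p',q')\ \ge\ \mathcal M-O(\epsilon).$$

The continuity equation for $(p',q')$ gives a Lipschitz function $h$ on $\Delta$ such that
$$h_t=q',\qquad h_u=p'+q'+\int_0^t\nu'(y,u)\,dy,\qquad h_u(0,u)=(1-\epsilon)\rho(u).$$

Now cut $\Delta$ into strips $D^j=\Delta\cap\{t_j\le t\le t_{j+1}\}$ of equal height $\beta$, where $\beta\sup\nu'\le\epsilon$. On $D^j$, define
$$h^j(t,u)=h(t,u)-\int_0^u\!\!\int_0^{t_j}\nu'(y,v)\,dy\,dv.$$
These functions have three properties.

1. The slope $(h^j_u-h^j_t,\ h^j_t)$ equals $\bigl(p'+\int_{t_j}^t\nu'(y,u)\,dy,\ q'\bigr)$, so it lies in $\Pi$.
2. On the line $t=t_{j+1}$ we have $h_u^{j+1}\le h_u^j$. On the line $t=0$ we have $h^0_u\le\rho$.
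3. If $\beta$ is small enough, then by the uniform continuity of $\sigma$,
$$\sum_j\iint_{D^j}\sigma\bigl(h_u^j-h_t^j,\ h_t^j\bigr)\ \ge\ \mathcal M-O(\epsilon).$$

**(5.4) The lower bound.** We construct evolutions strip by strip. Suppose that the occupied sets in the first row of $D^j$ have a profile that is at least $h_u^j(t_j,\cdot)$. By property 2, this holds for $j=0$.

By deleting walkers, we pass to subsets whose profile is exactly $h^j_u(t_j,\cdot)$. By Lemma 2.3, this can only decrease the number of continuations.

Let $H^0$ be the height function of the resulting row. Choose its additive constant so that it differs from $G=\lfloor nh^j\rfloor$ on that row by at most $b_n$, where $b_n=o(n)$ is an integer. By property 1, $G$ is a height function on the strip.

The extensions of $H^0$ to the strip form a non-empty finite set that is closed under pointwise maxima and minima. Let $H^-$ and $H^+$ be its least and greatest elements. Both $\max\{H^-,G-b_n\}$ and $\min\{H^+,G+b_n\}$ extend $H^0$. Hence $G-b_n\le H^+$ and $H^-\le G+b_n$. It follows that
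$$H=\max\bigl\{H^-,\ \min\{G,H^+\}\bigr\}$$
extends $H^0$ and differs from $G$ by at most $b_n$ everywhere.

By Theorem 2.6 and Section 2.4, at least
$$\exp\left\{n^2\iint_{D^j}\sigma\bigl(h_u^j-h_t^j,\ h_t^j\bigr)-o(n^2)\right\}$$
evolutions through the strip end in the occupied set given by the last row of $H$. These sets have profile $h_u^j(t_{j+1},\cdot)$. If rounding leaves one step between consecutive strips, we let all walkers stay during that step, which does not change the profile. By property 2, the construction continues in $D^{j+1}$.

Multiplying over the strips and using property 3, we obtain
$$\liminf_{n\to\infty}\frac{\ln V_n(S_n)}{n^2}\ \ge\ \mathcal M-O(\epsilon).$$
We let $\epsilon\to0$. Together with Sections 5.1 and 5.2, this proves the theorem. ∎
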